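\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\uE}{\underline E}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Nil-groups are infinite sums of themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Farrell Nil-groups of a ring automorphism of finite outer order, and in particular all Bass Nil-groups, are isomorphic to countably infinite direct sums of copies of themselves. Conversely, every abelian group with this property is a Bass Nil-group in any prescribed degree. We then treat integral group rings, allowing automorphisms of infinite order. For Farrell--Jones groups satisfying a condition on roots, the Farrell Nil-groups, the Waldhausen Nil-groups and the cokernel of the proper assembly map are each an infinite sum of copies of one finite group. This applies to arithmetic groups, mapping class groups, and all automorphisms of virtually polycyclic groups.
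\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of a unital ring $R$, and let $R_\alpha[t]$ be the polynomial ring with the commutation rule $rt=t\alpha(r)$. The \emph{Farrell Nil-group} $NK_i(R,\alpha)$ is the kernel of the map $K_i(R_\alpha[t])\to K_i(R)$ given by $t\mapsto 0$. For $\alpha=id$ it is the \emph{Bass Nil-group} $NK_i(R)$. We write $\bigoplus_\infty M$ for the sum of countably infinitely many copies of an abelian group $M$, and call $M$ \emph{self-similar} if $M\cong\bigoplus_\infty M$. Our first result is:

\begin{thmA}
Let $R$ be any ring, and let $\alpha$ be an automorphism some positive power of which is inner. Then for all $i\in\Z$,
$$NK_i(R,\alpha)\cong\bigoplus_\infty NK_i(R,\alpha).$$
For Bass Nil-groups the isomorphism can be chosen naturally in $R$.
\end{thmA}

Farrell \cite{F} discovered in 1977 that a non-zero $NK_1(R)$ is never finitely generated. Prasolov \cite{Pr} proved this in higher degrees, and Grunewald \cite{G1} and Ramos \cite{Ra} proved it for automorphisms of finite order when $i\le1$. Lafont, Prassidis and Wang \cite{LPW} handled finite order automorphisms in all degrees. They also showed that finite subgroups and finite summands repeat infinitely often, and obtained self-similarity when $R$ is countable and the Nil-group has finite exponent. All of these statements follow from {\bf Theorem A}.

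For Bass Nil-groups, some further cases were understood. These groups are modules over the Cartier ring \cite{St}, and the $p$-typical decomposition of such modules gives self-similarity after localizing at one prime. For commutative $\Q$-algebras see \cite{CHWW}. The difficulty is integral, since the idempotents used in these decompositions have denominators.

No stronger restriction on the underlying abelian group is possible. In Section \ref{self} we also prove:

\begin{thmB}
Fix $i\in\Z$. For an abelian group $M$ the following are equivalent:
\begin{enumerate}
\item $M\cong NK_i(R)$ for some ring $R$;
\item $M\cong NK_i(R,\alpha)$ for some ring $R$ and some $\alpha$ of finite outer order;
\item $M$ is self-similar.
\end{enumerate}
\end{thmB}

In particular $\Q$ and $\Z(p^\infty)$, which were asked about in \cite{LPW}, do not occur for automorphisms of finite outer order.

Next we turn to integral group rings. Two problems raised in \cite{LPW} are to understand automorphisms of infinite order, and to decide whether Nil-groups can cancel down to something finite in the cokernel of the assembly map
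\begin{equation}\label{assembly}
H_i^\Gamma(\uE\Gamma;\bK_\Z)\longrightarrow K_i(\Z\Gamma).
\end{equation}
Here $\uE\Gamma$ is the classifying space for proper actions. Consider the following conditions on a group $\Gamma$ and a positive integer $n$.
\begin{enumerate}
\item[(R1)] The finite subgroups of $\Gamma$ have bounded order.
\item[(R2)] For every $m\ge1$ prime to $n$, the map $x\mapsto x^m$ is injective on $\Gamma$.
\item[(R3)] Each element of infinite order is an $m$-th power for only finitely many $m$ prime to $n$.
\end{enumerate}
They persist when $n$ is replaced by a multiple, and they pass to subgroups. By a \emph{Farrell--Jones group} we mean one satisfying the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. In Section \ref{groups} we prove:

\begin{thmC}
Let $\Gamma$ be a countable Farrell--Jones group satisfying {\rm(R1)} and {\rm(R2)} for some $n$, and let $i\in\Z$. Each of the following groups is isomorphic to $\bigoplus_\infty H$ for some finite, possibly trivial, abelian group $H$:
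\begin{enumerate}
\item the Farrell Nil-group $NK_i(\Z G,\alpha)$, whenever $\Gamma=G\rtimes_\alpha\Z$;
\item the Waldhausen Nil summand of $K_i(\Z\Gamma)$, whenever $\Gamma=G_1*_GG_2$;
\item the cokernel of \eqref{assembly}, provided {\rm(R3)} also holds.
\end{enumerate}
\end{thmC}

For virtually cyclic $\Gamma$, this was proved in \cite{LPW} for $i=0$, and recently in all degrees by Chinburg, Pappas and Taylor \cite{CPT}, using an idea of Morrow. Their finite exponent theorem is an essential input here, and it quickly implies that the groups in {\bf Theorem C} have finite exponent. What is new is that every cyclic summand has infinite multiplicity.

\begin{rem}
One would like to construct Frobenius and Verschiebung operators on the groups in {\bf Theorem C} from those of the virtually cyclic subgroups. These operators are not natural enough for that. Raising a central element to the $m$-th power multiplies the Euler class of a central extension by $m$, so it need not extend to the centralizer. We show in Section \ref{gerbes} that a truncated spectrum of finite exponent cannot detect this change when $m-1$ is sufficiently divisible.
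\end{rem}

The hypotheses of {\bf Theorem C} are easy to check in many cases. Section \ref{concluding} contains the proof of:

\begin{thmD}
Let $i\in\Z$.
\begin{enumerate}
\item If $G$ is virtually polycyclic, or is word-hyperbolic and linear in characteristic zero, then for \emph{every} $\alpha\in\mathrm{Aut}(G)$ there is a finite group $H$ with $NK_i(\Z G,\alpha)\cong\bigoplus_\infty H$.
\item All conclusions of {\bf Theorem C} hold for finitely generated subgroups of $GL_d(\overline\Q)$, and for subgroups of mapping class groups of closed oriented surfaces with finitely many marked points.
\item If $\Gamma$ is arithmetic, virtually polycyclic, or such a mapping class group, then $K_i(\Z\Gamma)\cong L\oplus\bigoplus_\infty H$ with $L$ finitely generated and $H$ finite.
\end{enumerate}
\end{thmD}

That section also gives a formula for the $K$-theory of polynomial rings in several variables.

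\section{Exact functors from bimodules}\label{functors}

In this section $\alpha$ has finite outer order, $\Lambda=R_\alpha[t]$, and $\N=\{0,1,2,\dots\}$.

\begin{lem}\label{central}
There are $n\ge1$ and a unit $v\in R$ such that $z=t^nv$ is central in $\Lambda$.
\end{lem}

\begin{proof}
Suppose $\alpha^r(x)=uxu^{-1}$. Conjugation by $\alpha^j(u)$ is $\alpha^j\alpha^r\alpha^{-j}=\alpha^r$, so $\alpha^j(u)$ is a central multiple of $u$. These units therefore commute with each other, and $\alpha^r(u)=u$. Hence $v=u\,\alpha(u)\cdots\alpha^{r-1}(u)$ is fixed by $\alpha$, and conjugation by $v$ is $\alpha^{r^2}$. Take $n=r^2$.
\end{proof}

For $m=1+kn$ with $k\ge0$, let $\phi_m$ be the endomorphism of $\Lambda$ which is the identity on $R$ and sends $t$ to $tz^k$. It is injective, with image $\bigoplus_jRt^{mj}$. Since $\phi_m(z)=z^m$, we have $\phi_a\phi_b=\phi_{ab}$. For the rest of this section, $a,b,m$ are positive integers congruent to $1$ modulo $n$.

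Let $NIL(R;\alpha)$ be the exact category of right $\Lambda$-modules that are finitely generated projective over $R$ and are killed by a power of $t$. For $j\ge0$, let $Nil_j(R;\alpha)$ be the kernel of the map $K_j(NIL(R;\alpha))\to K_j(R)$ induced by forgetting $t$. Grayson \cite[Theorem 2.1]{Gr} proved that
\begin{equation}\label{grayson}
NK_{j+1}(R,\alpha)\cong Nil_j(R;\alpha^{-1}).
\end{equation}

\begin{defn}
Let $J\subset\N$ be non-empty and stable under addition of $a$ and of $b$. Define the $\Lambda$-bimodule
$$\Lambda_J^{a,b}=\bigoplus_{l\in J}Rt^l,$$
with $\Lambda$ acting on the left through $\phi_a$ and on the right through $\phi_b$.
\end{defn}

As a left module, $\Lambda_J^{a,b}$ is free on the $t^l$ with $l$ in the finite set $J_0=J\setminus(J+a)$. So for $P$ in $NIL(R;\alpha)$ there is a natural isomorphism of $R$-modules
$$P\otimes_\Lambda\Lambda_J^{a,b}\cong\bigoplus_{l\in J_0}P\otimes_RRt^l.$$
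If $t^r$ kills $P$, then $t^{ra}$ kills this module, because $J+rab\subset J+ra$. Thus $-\otimes_\Lambda\Lambda_J^{a,b}$ is an exact endofunctor of $NIL(R;\alpha)$. It covers a functor on projective $R$-modules, so it induces an endomorphism $\Theta_J^{a,b}$ of $Nil_j(R;\alpha)$.

\begin{defn}
The \emph{Verschiebung} is $V_m=\Theta_\N^{m,1}$, and the \emph{Frobenius} is $F_m=\Theta_\N^{1,m}$. They are induced by extension and restriction of scalars along $\phi_m$.
\end{defn}

\begin{lem}\label{gaps}
If $J\subset J'$ are as above and $J'\setminus J$ is finite, then $\Theta_J^{a,b}=\Theta_{J'}^{a,b}$.
\end{lem}

\begin{proof}
Adding the missing elements in decreasing order, we may assume $J'=J\cup\{l\}$. The quotient $C=\Lambda_{J'}^{a,b}/\Lambda_J^{a,b}$ is $Rt^l$, with $t$ acting as zero on both sides. Put $D=\Lambda\otimes_RC$. Multiplication $D\to C$ is a surjection of bimodules with kernel $D'=\Lambda t\otimes_RC$. The pullback $E=\Lambda_{J'}^{a,b}\times_CD$ sits in exact sequences of bimodules
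$$0\to\Lambda_J^{a,b}\to E\to D\to0,\qquad 0\to D'\to E\to\Lambda_{J'}^{a,b}\to0.$$
Both split as sequences of left modules, so they give exact sequences of exact endofunctors of $NIL(R;\alpha)$. The functors defined by $D$ and $D'$ factor through the forgetful functor to $R$-modules, and hence vanish on $Nil_j(R;\alpha)$. The Additivity Theorem gives the result.
\end{proof}

\begin{lem}\label{relations}
On $Nil_j(R;\alpha)$ we have:
\begin{enumerate}
\item $V_1=F_1=id$, $V_aV_b=V_{ab}$ and $F_aF_b=F_{ab}$;
\item $F_mV_m=m$;
\item $F_bV_a=V_aF_b$ if $a$ and $b$ are coprime;
\item each element is killed by $F_m$ for all sufficiently large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $\phi_a\phi_b=\phi_{ab}$. Note also that $F_bV_a=\Theta^{a,b}_\N$ for all $a,b$.

(2) We have $\Lambda_\N^{m,m}=\bigoplus_{l=0}^{m-1}\Lambda^{m,m}_{l+m\N}$. Write $m=1+kn$. As $z$ is a central non-zero-divisor, $x\mapsto z^{-kl}\phi_m(x)$ is an isomorphism of bimodules $\Lambda^{1,1}_{l+\N}\to\Lambda^{m,m}_{l+m\N}$. By Lemma \ref{gaps}, each summand therefore induces $\Theta^{1,1}_\N=id$.

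(3) Let $J=a\N+b\N$. It is cofinite in $\N$, and is the disjoint union of the sets $al+b\N$ for $0\le l<b$. Since $\phi_a$ and $\phi_b$ commute, the formula $x\otimes y\mapsto\phi_a(x)\phi_b(y)$ defines a bimodule map
$$\Lambda^{1,b}_\N\otimes_\Lambda\Lambda^{a,1}_\N\longrightarrow\Lambda_J^{a,b}.$$
The source is the direct sum of the groups $t^l\otimes\Lambda$ for $0\le l<b$, and $t^l\otimes\Lambda$ maps bijectively onto the span of the degrees $al+b\N$. So the map is an isomorphism, and $V_aF_b=\Theta_J^{a,b}$. By Lemma \ref{gaps} this equals $\Theta_\N^{a,b}=F_bV_a$.

(4) The category $NIL(R;\alpha)$ is the increasing union of the exact categories of objects killed by $t^r$, and $K$-theory commutes with such unions. On the $r$-th of them, restriction along $\phi_m$ factors through the forgetful functor once $m\ge r$.
\end{proof}

\begin{rem}
For $\alpha=id$ these relations are classical \cite{St}, and for $\alpha$ of finite order (4) is due to Grunewald \cite{G2}. In \cite{LPW} a quadratic identity is used in place of (2). The twisting that appears there affects only the summand $K_j(R)$ of $K_j(NIL(R;\alpha))$.
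\end{rem}

\section{Self-similarity of Farrell Nils}\label{self}

\subsection{A lemma on infinite sums}
The next lemma replaces the counting step in Farrell's argument. Its idea is to use two primes for each piece of $\bigoplus_\infty M$, so that no denominators are needed.

\begin{lem}\label{swindle}
Let $S$ be an infinite set of primes and $\langle S\rangle$ the multiplicative monoid it generates. Let $M$ be an abelian group with endomorphisms $V_m,F_m$, for $m\in\langle S\rangle$, satisfying {\rm(1)--(4)} of Lemma \ref{relations}. Then $M\cong\bigoplus_\infty M$, naturally for homomorphisms commuting with the operators.
\end{lem}

\begin{proof}
Put $W=\bigoplus_{j\in\N}M$, with inclusions $\iota_j$. We first exhibit $W$ as a direct summand of $M$.

Let $I=\N\times\langle S\rangle$. For $u=(j,m)\in I$ and $p\in S$, set $pu=(j,pm)$ and $\lambda_u=\iota_jV_m:M\to W$. Thus $\lambda_uV_p=\lambda_{pu}$. Partition $S$ into two-element sets $S_u$ indexed by $u\in I$, and let $u(q)$ be the index of the set containing $q$. Choose integers $c_p$ such that $\sum_{p\in S_u}c_p\,p=1$ for each $u$. Define
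$$\Phi=\sum_{q\in S}\lambda_{u(q)}F_q:M\longrightarrow W.$$
By (4), the sum is finite on each element.

Let $U=\bigoplus_{u\in I}M$, with inclusions $e_u$. Define $\Pi:U\to W$, $B:U\to M$ and $E:U\to U$ by
$$\Pi e_u=\lambda_u,\qquad Be_u=\sum_{p\in S_u}c_pV_p,\qquad Ee_u=\sum_{p\in S_u}c_p\sum_{q\in S\setminus\{p\}}e_{p\,u(q)}F_q.$$
Using (2) and (3), we compute
$$\Phi Be_u=\sum_{p\in S_u}c_p\Big(p\,\lambda_u+\sum_{q\ne p}\lambda_{u(q)}V_pF_q\Big)=\Pi e_u+\Pi Ee_u.$$
So $\Phi B=\Pi(1+E)$. For $x\in M$, the element $E^re_ux$ is an integral combination of terms $e_wF_mx$ in which $m$ is a product of $r$ primes. By (4) it vanishes for large $r$. Hence $E$ is locally nilpotent, $1+E$ is invertible, and
$$\Phi B(1+E)^{-1}=\Pi.$$
The map $\Pi$ has a section, sending $\iota_jx$ to $e_{(j,1)}x$. Therefore $\Phi$ has a section, and $M\cong W\oplus\ker\Phi$.

We finish with the Eilenberg swindle. Since $W\cong W\oplus W$ and $W\cong W\oplus M$,
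$$M\cong W\oplus\ker\Phi\cong W\oplus W\oplus\ker\Phi\cong W\oplus M\cong W.$$
All choices made were independent of $M$, which gives naturality.
\end{proof}

\subsection{Proof of Theorem A}
Suppose first that $i\ge1$. Apply Section \ref{functors} to $\alpha^{-1}$, and let $S$ be the infinite set of primes congruent to $1$ modulo $n$. Lemmas \ref{relations} and \ref{swindle}, together with \eqref{grayson}, give the result. For $\alpha=id$ we take $z=t$, and the operators are then natural in $R$.

For $i\le0$ we use the suspension $\Sigma R=\Sigma\Z\otimes R$. The natural isomorphism $K_i(R)\cong K_{i+1}(\Sigma R)$ gives
\begin{equation}\label{suspension}
NK_i(R,\alpha)\cong NK_{i+1}(\Sigma R,id\otimes\alpha).
\end{equation}
The automorphism $id\otimes\alpha$ again has finite outer order, so descending induction on $i$ completes the proof. \qed

\subsection{Proof of Theorem B}
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is {\bf Theorem A}. Assume that $M$ is self-similar, and let $R=\Z\oplus M$ with $M^2=0$. For commutative rings, $K_1$ is the sum of the units and $SK_1$, and $SK_1$ is unchanged on dividing by a nilpotent ideal \cite[Chapter IX]{Ba}. Since $SK_1(\Z[t])=0$, we get
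$$NK_1(R)\cong1+tM[t]\cong\bigoplus_\infty M\cong M.$$
By \eqref{suspension}, $M$ is then realized in every degree $i\ge1$.

To lower the degree, suppose $NK_i(R)\cong M$ with $R$ commutative and $i\le1$. Choose a surjection onto $R$ from a polynomial ring $P$ over $\Z$, and put $R'=P\times_RP$. The ring $P$ is a filtered union of regular noetherian rings, so $NK_*(P)=0$. The Mayer--Vietoris sequence of this Milnor square \cite[Chapter XII]{Ba} gives $NK_{i-1}(R')\cong NK_i(R)$. \qed

\section{A lemma on twisting}\label{gerbes}

In this section and the next, diagrams of spectra, Kan extensions and colimits are taken in the homotopy-coherent sense of \cite{HTT,HA}.

For an infinite cyclic group $C$, a \emph{$C$-gerbe} is a non-empty connected countable groupoid whose vertex groups are identified with $C$, compatibly with conjugation. The one-object groupoid $BC$ is an example. The morphism sets of a gerbe $P$ are $C$-torsors. Pushing them out along $k:C\to C$ gives a gerbe $[k]P$, and a functor $P\to[k]P$ which is multiplication by $k$ on vertex groups.

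Let $\cO$ be a small category, and let $A$ be a functor from $\cO$ to infinite cyclic groups. Define a $2$-category $\widetilde\cO$ as follows.
\begin{itemize}
\item Objects are pairs $(o,P)$, with $P$ an $A(o)$-gerbe.
\item A morphism $(o,P)\to(o',P')$ is a morphism $f:o\to o'$ together with a functor $P\to P'$ inducing $A(f)$ on vertex groups.
\item The $2$-morphisms are the natural isomorphisms between such functors, with $f$ fixed.
\end{itemize}
The morphisms over a given $f$ form a connected groupoid with vertex group $A(o')$. It follows that the projection $\rho:\widetilde\cO\to\cO$ is a left fibration with fibers $K(A(o),2)$, and is an equivalence on homotopy categories. It has the section $s(o)=(o,BA(o))$. The construction $[k]$ is an endofunctor of $\widetilde\cO$ over $\cO$ which multiplies $\pi_2$ of each fiber by $k$. We have $[k]s\simeq s$ and $[k][k']\simeq[kk']$.

\begin{lem}\label{untwist}
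Let $\widetilde Y$ be a functor from $\widetilde\cO$ to spectra. Suppose its homotopy groups are concentrated in degrees $0,\dots,d$ and are all killed by an integer $e\ge1$. Then there is $k_0\ge1$ such that, for every positive multiple $k$ of $k_0$, there is an equivalence
$$[k]^*\widetilde Y\simeq\rho^*s^*\widetilde Y$$
which restricts to the identity along $s$.
\end{lem}

\begin{proof}
It suffices to find $k_0$ such that $[k_0]^*\widetilde Y\simeq\rho^*Z$ for some diagram $Z$ on $\cO$. The same then holds for all multiples of $k_0$. Restriction along $s$ gives an equivalence $s^*\widetilde Y\simeq Z$, which we use to normalize.

Each homotopy group of $\widetilde Y$ is pulled back from $\cO$, since $\rho$ is an equivalence on homotopy categories. This settles the case $d=0$. For $d\ge1$, by induction we may replace $\widetilde Y$ by some $[k]^*\widetilde Y$ and assume that it is the fiber of a map
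$$\kappa:\rho^*Z\longrightarrow\rho^*\Sigma^{d+1}HM.$$
Here $Z$ is connective, and $M$ is a diagram of abelian groups with $eM=0$.

Left Kan extension along a left fibration is computed on fibers, so $\rho_!\rho^*Z\simeq Z\wedge K(A,2)_+$. By adjunction, the group of homotopy classes containing $\kappa$ is
$$[Z,\Sigma^{d+1}HM]\ \oplus\ [Z\wedge K(A,2),\Sigma^{d+1}HM].$$
The first summand is the image of $\rho^*$, and is fixed by $[e]^*$. The second is the kernel of $s^*$. We claim that $[e]^*$ is nilpotent on it.

Since $HM$ is a diagram of $H\Z$-modules, we may replace $K(A,2)$ by its diagram of reduced chain complexes, and take $H\Z$-linear maps. The Postnikov filtration of that diagram has layers $\Sigma^{2r}H_{2r}(K(A,2))$ for $r\ge1$, on which $[e]$ acts by $e^r$. By connectivity, the part in degrees above $d+1$ contributes nothing. So the second summand has a finite filtration, preserved by $[e]^*$, on whose quotients $[e]^*$ acts by positive powers of $e$. These quotients are killed by $e$ because $eM=0$. This proves the claim.

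Thus $[e^N]^*\kappa$ lies in the image of $\rho^*$ for large $N$. Its fiber $[e^N]^*\widetilde Y$ is then pulled back from $\cO$.
\end{proof}

\section{Nils associated to infinite groups}\label{groups}

\subsection{Assembly maps}
Let $\bK(\cG)$ be the non-connective $K$-theory spectrum of the integral groupoid ring of $\cG$. For a transitive $\Gamma$-set $o$, let $\cG(o)$ be its transport groupoid. The spectra $\bK(\cG(o))$ are the coefficients of the equivariant homology theory of \cite{DL}. We write $\bK^\Gamma(X)$ for its value on a $\Gamma$-CW-complex $X$.

We say that a group is of \emph{type I} if it is $V=T\rtimes_\alpha\langle t\rangle$, with $T$ finite and $t$ of infinite order. For a connected groupoid $\cG$ with vertex group $V$ of type I, let $\bN(\cG)$ be the cofiber of
\begin{equation}\label{Ndef}
\colim_{\cH\to\cG}\bK(\cH)\longrightarrow\bK(\cG).
\end{equation}
The colimit is over faithful functors from connected groupoids with finite vertex groups. The indexing category is equivalent to the category of $V$-orbits with finite isotropy, so \eqref{Ndef} is the assembly map $\bK^V(\uE V)\to\bK(\Z V)$. The construction $\bN$ is functorial for faithful functors and natural isomorphisms. We use the following known results.

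\begin{enumerate}
\item[(K1)] The map \eqref{Ndef} is split injective on homotopy groups, and
$$\pi_j\bN(\cG)\cong NK_j(\Z T,\alpha)\oplus NK_j(\Z T,\alpha^{-1}).$$
For $j\ge1$, the boundary maps in the localization sequences for the two polynomial subrings of $\Z V$ identify this group with $Nil_{j-1}(\Z T;\alpha^{-1})\oplus Nil_{j-1}(\Z T;\alpha)$. The same description holds for $j=0$ after suspending the coefficient ring. This is the twisted fundamental theorem \cite{Gr}; see also \cite[Lemma 3.1]{DQR}.
\item[(K2)] For $T$ finite, $NK_j(\Z T,\alpha)$ vanishes for $j<0$ \cite{FJ}, and has finite exponent for every $j$ \cite[\S1.4]{CPT}.
\item[(K3)] Subgroups of Farrell--Jones groups are Farrell--Jones groups \cite{BR}. In the conjecture, the virtually cyclic subgroups may be replaced by those which are finite or of type I \cite[Corollary 1.2]{DQR}.
\item[(K4)] If $X$ is the Bass--Serre tree of $\Gamma=G_1*_GG_2$, then $H_i^\Gamma(pt,X;\bK_\Z)$ is the Waldhausen Nil summand of $K_i(\Z\Gamma)$. For the tree $X=\mathbb R$ of $\Gamma=G\rtimes_\alpha\Z$, it is the summand $NK_i(\Z G,\alpha)\oplus NK_i(\Z G,\alpha^{-1})$ \cite[Lemma 3.1]{DQR}. For a Farrell--Jones group, \eqref{assembly} is split injective \cite{B}, so its cokernel is $H_i^\Gamma(pt,\uE\Gamma;\bK_\Z)$.
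\end{enumerate}

For the rest of the section, $\Gamma$ is as in {\bf Theorem C}. The space $X$ is one of the two trees in (K4), or is $\uE\Gamma$, in which case we assume (R3). Let $\cO'$ be the category of orbits $\Gamma/V$ with $V$ of type I and $X^V=\emptyset$.

\begin{lem}\label{colimit}
$H_i^\Gamma(pt,X;\bK_\Z)\cong\pi_i\colim_{o\in\cO'}\bN(\cG(o))$.
\end{lem}

\begin{proof}
Let $E$ be the classifying space for the family of subgroups that are finite or of type I. By (K3), $\bK^\Gamma(o\times E)\to\bK^\Gamma(o)$ is an equivalence for each orbit $o$. The same then holds with $X$ in place of $o$. Now $E$ is the colimit of the orbits with isotropy in the family. So the relative homology spectrum is the colimit, over these orbits $o=\Gamma/V$, of the cofibers of
$$\bK^\Gamma(X\times o)\longrightarrow\bK^\Gamma(o).$$
If $X^V\ne\emptyset$, then $X$ is $V$-contractible and the cofiber vanishes. If $X^V=\emptyset$, then $V$ is infinite and none of its infinite subgroups fixes a point, since they have finite index. In this case the $\Gamma$-map $\uE\Gamma\to X$ is a $V$-equivalence, and it naturally identifies the cofiber with $\bN(\cG(o))$.

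There are no maps from orbits of the second kind to orbits of the first. Hence the diagram of cofibers is left Kan extended from $\cO'$, and the lemma follows.
\end{proof}

\subsection{Power maps and roots}
Let $b$ bound the orders of the finite subgroups of $\Gamma$, and enlarge $n$ to a multiple of $(b!)^2$. In a type I subgroup $V=T\rtimes_\alpha\langle t\rangle$, the element $t^{b!}$ is central and generates a subgroup whose index divides $n$. The transfer to a central subgroup of finite index is the power map with that index as exponent. Consequently $v\mapsto v^n$ is a homomorphism on $V$. Its kernel is $T$, and its image is the central infinite cyclic subgroup $A(V)=\langle t^n\rangle$.

For $m=1+kn$, it follows that
$$\psi_m(v)=v\,(v^n)^k=v^m$$
is an endomorphism of $V$. It fixes $T$ pointwise and sends $t$ to $t^m$. On the two polynomial subrings of $\Z V$ it induces the maps $\phi_m$ of Section \ref{functors}, with $z=t^{\pm n}$.

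Call an element of infinite order \emph{primitive} if it is not an $\ell$-th power in $\Gamma$ for any prime $\ell\nmid n$. Call $V$ \emph{saturated} if the generators of $A(V)$ are primitive. Let $\cO\subset\cO'$ be the full subcategory of orbits with saturated isotropy.

\begin{lem}\label{saturated}
The inclusion $\cO\subset\cO'$ is cofinal. If $\Gamma/V$ and $\Gamma/W$ lie in $\cO$ and $V\le W$, then every prime factor of $[A(W):A(V)]$ divides $n$.
\end{lem}

\begin{proof}
By (R2), an element commuting with $w^m$, for $m$ prime to $n$, commutes with $w$. We deduce:
\begin{equation}\label{root}
\text{if $x^j=w^m$ and $m$ is prime to $nj$, then $x$ is an $m$-th power.}
\end{equation}
Indeed $x$ commutes with $w$, and $1=cj+c'm$ gives $x=(w^cx^{c'})^m$.

Two facts follow. First, if $y$ is primitive and every prime factor of $j$ divides $n$, then $y^j$ is primitive. Second, an element has at most one expression $y^\mu$ with $y$ primitive and $\mu\ge1$ prime to $n$. To see this, take two expressions, cancel the greatest common divisor of the exponents by (R2), and apply \eqref{root}.

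Now let $\Gamma/V\in\cO'$ and $A(V)=\langle z\rangle$. Such an expression $z=y^\mu$ exists. For $X=\uE\Gamma$ this is (R3). For a tree, $z$ is hyperbolic, and the exponent of any root divides its translation length. The element $y$ centralizes $V$, so $\widehat V=V\langle y\rangle$ has a central infinite cyclic subgroup of finite index and is of type I. It is saturated, because $A(\widehat V)$ contains the primitive element $y^n$.

Suppose $V\le W$ with $W$ saturated, and write $z=w^j$, where $w$ generates $A(W)$ and $j=[A(W):A(V)]$. Factor $j=j'j''$, with $j'$ prime to $n$ and all prime factors of $j''$ dividing $n$. Then $w^{j''}$ is primitive, so by uniqueness $y=w^{j''}$ and $\mu=j'$. Thus $\widehat V\le W$. This shows that $\Gamma/V\to\Gamma/\widehat V$ is initial among maps from $\Gamma/V$ to objects of $\cO$, which gives cofinality. If $V$ is itself saturated then $j'=\mu=1$, which is the second assertion.
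\end{proof}

\subsection{A version of Farrell's Lemma for diagrams}
Fix $i\ge0$, and define a diagram on $\cO$ by $Y(o)=\tau_{\le i}\bN(\cG(o))$. Only finitely many pairs $(T,\alpha)$ occur up to isomorphism. So by (K1) and (K2), the diagram $Y$ is connective, and a single integer $e\ge1$ kills all its homotopy groups.

\begin{lem}\label{operators}
There is a sequence of endomorphisms of the diagram $Y$, each having a right inverse, such that every element of every $\pi_jY(o)$ is killed by all but finitely many terms of the sequence.
\end{lem}

\begin{proof}
\emph{Step 1: twisting the groupoids.} For $o\in\cO$, the groups $A(\Gamma_x)$, $x\in o$, are central in the stabilizers $\Gamma_x$. Conjugation therefore identifies them canonically with one group $A(o)$. This defines a functor $A$ on $\cO$, and we form $\widetilde\cO$ as in Section \ref{gerbes}.

For an $A(o)$-gerbe $P$, let $\cG(o)\otimes P$ be the quotient of $\cG(o)\times P$ by the antidiagonal copy of $A(o)$ in the vertex groups. If $o=\Gamma/V$, its vertex group is identified with $V$ by $(v,a)\mapsto va$. This construction is a $2$-functor from $\widetilde\cO$ to groupoids and faithful functors. Put
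$$\widetilde Y(o,P)=\tau_{\le i}\bN(\cG(o)\otimes P).$$
Then $s^*\widetilde Y=Y$, and Lemma \ref{untwist} applies to $\widetilde Y$. Let $k$ be a positive multiple of $ek_0$, and put $m=1+kn$.

\smallskip
\emph{Step 2: the power map as a natural transformation.} Let $L(o)$ be the quotient of $\cG(o)$ by the torsion subgroups of its vertex groups. The $n$-th power isomorphism $V/T\cong A(V)$ makes $L(o)$ an $A(o)$-gerbe. So $\lambda(o)=(o,L(o))$ is a second section of $\rho$. The identity of $\cG(o)$ and the composite $\cG(o)\to L(o)\to[k]L(o)$ together give a functor
$$c:\cG(o)\longrightarrow\cG(o)\otimes[k]L(o),$$
strictly natural in $o$. On vertex groups it is $v\mapsto v(v^n)^k=\psi_m(v)$. Thus $c$ is equivalent to an $m$-fold covering. It induces a map of diagrams $c_*:Y\to\lambda^*[k]^*\widetilde Y$.

\smallskip
\emph{Step 3: the transfer.} Consider a morphism of $\cO$, corresponding to an inclusion $V\le W$. On the fibers of $c$ it induces $V/\psi_m(V)\to W/\psi_m(W)$, which is multiplication by $[A(W):A(V)]$ on $\Z/m$. By Lemma \ref{saturated} this is a bijection. So all naturality squares of $c$ are homotopy cartesian.

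In a homotopy cartesian square of coverings, restriction of modules commutes with induction, by the double coset formula. Restriction along the finite coverings $c$, which is right adjoint to induction, is therefore a coherent natural transformation \cite[\S4.7.4]{HA}. This applies equally to the pullbacks of $c$ along the functors $\cH\to\cG(o)\otimes[k]L(o)$ indexing \eqref{Ndef}. The colimit of the $K$-theories of these pullbacks is the source of the assembly map for $\cG(o)$, since a model for $\uE V$ restricts to one for $\uE\psi_m(V)$. Passing to cofibers, we obtain a map of diagrams $c^*:\lambda^*[k]^*\widetilde Y\to Y$.

\smallskip
\emph{Step 4: untwisting.} Lemma \ref{untwist} gives an equivalence
$$\lambda^*[k]^*\widetilde Y\simeq\lambda^*\rho^*Y=Y.$$
Through it, $c_*$ and $c^*$ become endomorphisms $g_k$ and $f_k$ of $Y$. The equivalence of Lemma \ref{untwist} is the identity along $s$, and $s(o)$ is equivalent to $\lambda(o)$ in the fiber over $o$. By naturality, the displayed equivalence is given on homotopy groups by the identification of vertex groups in Step 1. Hence on $\pi_jY(\Gamma/V)$, which is a quotient of $K_j(\Z V)$, the maps $g_k$ and $f_k$ are induction and transfer along $\psi_m$.

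Since $n$ is prime to $m$, the central elements $t^{nl}$, $0\le l<m$, represent the cosets of $\psi_m(V)$ in $V$. So $f_kg_k$ is multiplication by $m$ on homotopy groups. As $m\equiv1\pmod e$, it is an equivalence, and $f_k$ has a right inverse.

Finally, restriction of scalars along $\phi_m$ is a map of localization sequences, so it commutes with the boundary maps in (K1). Thus $f_k$ acts on $\pi_jY(\Gamma/V)$ as $F_m\oplus F_m$. By Lemma \ref{relations}(4), it kills any given element once $k$ is large.
\end{proof}

\subsection{Proof of Theorem C}
Let $M=H_i^\Gamma(pt,X;\bK_\Z)$. By Lemma \ref{colimit} and (K2), $M=0$ for $i<0$. For $i\ge0$, Lemmas \ref{colimit} and \ref{saturated} give $M\cong\pi_i\colim_\cO Y$. The homology spectral sequence of this colimit gives a natural filtration of $M$ whose quotients are subquotients of the groups
$$H_{i-j}(\cO;\pi_jY),\qquad 0\le j\le i.$$
In particular $e^{i+1}M=0$.

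An element of one of these quotients is represented by a finite chain in the bar complex. So it is killed by all but finitely many of the maps $f_k$ of Lemma \ref{operators}. Descending through the filtration, we see that each element of $M$ is killed by a composite of such maps. Repeating this, we conclude that \emph{every finite subset of $M$ is killed by a split surjective endomorphism of $M$.}

By Pr\"ufer's theorem, $M$ is a direct sum of cyclic groups of prime power order. The multiplicity of $\Z/p^{r+1}$ is the dimension of the $\mathbb F_p$-vector space
$$U(M)=(p^rM)[p]\big/(p^{r+1}M)[p],$$
where $[p]$ denotes the subgroup killed by $p$. Suppose $U(M)$ is finite. Choose a split surjection $f:M\to M$ which kills a set of representatives for it. Then $U(f)$ is both zero and surjective, so $U(M)=0$. Thus every multiplicity is zero or infinite.

The group $M$ is countable, being a summand of the countable group $K_i(\Z\Gamma)$ \cite[Appendix]{LPW}. Only finitely many orders $p^{r+1}$ occur, so $M\cong\bigoplus_\infty H$ with $H$ finite. By (K4), this proves (2) and (3).

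In case (1), $M=NK_i(\Z G,\alpha)\oplus NK_i(\Z G,\alpha^{-1})$. Inversion in $\Gamma$ gives an anti-isomorphism between the two polynomial subrings of $\Z\Gamma$, so the two summands are isomorphic. Hence in each of them every multiplicity is zero or countably infinite, and (1) follows. \qed

\section{Applications and concluding remarks}\label{concluding}

\subsection{Proof of Theorem D}
We begin with a criterion for (R1) and (R2). Suppose $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index which is torsion-free and residually a finite $p$-group. Then (R1) is clear. Put $n=p\,[\Gamma:\Gamma_0]$. Distinct elements of $\Gamma$ remain distinct in some finite quotient whose order divides a power of $n$. On such a quotient the $m$-th power map is bijective for $m$ prime to $n$, so (R2) holds. Every finitely generated linear group in characteristic zero has such a subgroup \cite[Chapter 4]{We}.

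\smallskip
\noindent\underline{Part (2).} By restriction of scalars, a finitely generated subgroup of $GL_d(\overline\Q)$ embeds in some $GL_{d'}(\Z[1/N])$. It is a Farrell--Jones group by \cite{Ru}, and it remains to check (R3). Let $g=h^m$ have infinite order.

Suppose $g$ has an eigenvalue $\xi$ which is not a root of unity. Then $\xi$ has an $m$-th root of degree at most $d'$, whose height is at most that of $\xi$. Different $m$ give different roots, so by Northcott's theorem only finitely many $m$ occur. Otherwise $h^a$ is unipotent for some $a$ depending only on $d'$. In that case
$$0\ne\log g^a=m\log h^a,$$
and both logarithms have entries in $\Z[1/(N\,d'!)]$. This allows only finitely many $m$ prime to $N\,d'!$.

Mapping class groups are Farrell--Jones groups by \cite{BB}. They are virtually torsion-free and virtually residually $p$ \cite{Pa}, so the criterion applies. By (R2), the roots of an element $g$ with exponents prime to $n$ commute with each other. They generate an abelian subgroup, which is finitely generated by \cite{BLM}. This gives (R3).

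\smallskip
\noindent\underline{Part (1).} Let $\Gamma=G\rtimes_\alpha\Z$. If $G$ is virtually polycyclic, so is $\Gamma$. It is then linear over $\Z$ by the Auslander--Swan theorem, and (2) applies.

In the hyperbolic case, $G$ has a characteristic subgroup $G_0$ of finite index which is torsion-free and residually $p$. So $\Gamma$ is a Farrell--Jones group by \cite[Theorem 1.1]{BFW}. Choose $a\ge1$ such that $\alpha^a$ acts trivially on $H_1(G_0;\mathbb F_p)$. Then $\alpha^a$ has $p$-power order on every finite $p$-group that is a quotient of $G_0$ by a characteristic subgroup. Hence $G_0\rtimes a\Z$ is torsion-free and residually $p$. The criterion and {\bf Theorem C}(1) now apply.

\smallskip
\noindent\underline{Part (3).} These groups have cocompact models for $\uE\Gamma$ \cite{J,Lu,Mi}. For finite $T$, the groups $K_j(\Z T)$ are finitely generated and vanish for $j<-1$ \cite{Ku,Ca}. So the source $L$ of \eqref{assembly} is finitely generated. The map is split injective by (K4), and its cokernel is described by (2). \qed

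\subsection{Polynomial rings}
Confirming a conjecture of Davis \cite{D}, Haesemeyer and Weibel \cite{HW} showed that for every ring $R$ the iterated Nil-group $N^dK_i(R)$ is a sum of copies of $NK_i(R),\dots,NK_{i-d+1}(R)$, each occurring a non-zero countable number of times. Bass's decomposition gives $K_i(R[t_1,\dots,t_d])\cong(1+N)^dK_i(R)$. By {\bf Theorem A}, all the multiplicities can be replaced by one:

\begin{cor}
For every ring $R$, every $i\in\Z$ and every $d\ge1$,
$$K_i(R[t_1,\dots,t_d])\cong K_i(R)\oplus NK_i(R)\oplus NK_{i-1}(R)\oplus\cdots\oplus NK_{i-d+1}(R).$$
\end{cor}

\subsection{Scope of the results}
For automorphisms of infinite outer order, our results concern only the integral group rings of {\bf Theorem C}. That theorem does not identify the finite group $H$. Its proof uses the finite exponent in (K2) through Lemma \ref{untwist}, which suggests:

\medskip
\noindent{\bf Question:} Let $\Gamma$ be a Farrell--Jones group satisfying (R1)--(R3). Is the cokernel of $H_i^\Gamma(\uE\Gamma;\bK_R)\to K_i(R\Gamma)$ self-similar for every coefficient ring $R$?

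\end{document}
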